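\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip,amsmath,amsthm,amssymb,booktabs,geometry}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\geB}{\geq_{\mathrm{B}}}
\newcommand{\geZ}{\geq_{\mathrm{Zon}}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}
\title{Comparisons of Experiments in Moral Hazard Problems\\ without Risk Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I compare performance measures when the agent's action may change his attitude to risk and contracts may be random. One experiment is cheaper than another in all problems with at most $k$ risk attitudes if and only if it is Blackwell more informative about every $k+1$ mixtures of states. With $N$ states, these orders form a strict chain from the zonotope order ($k=1$, the case settled by Xia and by Chen) to the Blackwell order ($k=N-1$). Blackwell's condition is thus necessary in the general agency model, even arbitrarily close to separable preferences. I also give exact conditions on fixed concave preferences under which the zonotope order is sufficient, when payments are bounded, and under which it is necessary, when there is a single utility function.
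\end{abstract}

\section{Introduction}

A principal who can choose among performance measures would like to know which one provides incentives most cheaply. Xia (2025, Theorem 3) and Chen (2026) show that one measure is cheaper than another in all moral hazard problems exactly when it has the larger zonotope, the set of state-dependent utilities that bounded payments can generate. This order asks less than Blackwell's. Their result therefore suggests a negative answer to the question of Holmstr\"om (1982), whether Blackwell's condition is necessary for comparing information in agency problems.

The theorem has two limitations. Its sufficiency half assumes \emph{risk independence}: the agent ranks lotteries over money in the same way whatever action he takes. This fails in simple models, for instance when effort costs money and absolute risk aversion falls with wealth. Its necessity half lets the utility function or the payment constraints vary, so it does not say whether the order is needed for a given agent.

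This paper removes both limitations. There are four results.

First, I drop risk independence and count the risk attitudes that the agent's actions can produce. With at most $k$ attitudes, the exact criterion is Blackwell dominance about every $k+1$ mixtures of states. For $k=1$ this is the zonotope order. Each further attitude makes the criterion strictly more demanding until $k=N-1$, where $N$ is the number of states.

Second, with unrestricted preferences the exact criterion is the Blackwell order, so Holmstr\"om's question has a positive answer. This remains true if the agent is strictly risk averse and deviations raise his risk aversion by an arbitrarily small amount. Forcing the Blackwell order takes $N-1$ attitudes in general and $N$ concave ones. Both numbers are sharp when $N\geq3$.

Third, I fix concave preferences and bounded payments, and ask when the zonotope order survives. For a strictly risk averse agent, it survives if and only if every deviation leaves him weakly less risk averse than the target action does. In every other case the same pair of three-state experiments is a counterexample.

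Fourth, I fix a single utility function and any payment constraints. The zonotope order is necessary if and only if an explicit concentration condition holds. With constant relative risk aversion and a positive minimum wage, for example, it is necessary exactly when relative risk aversion is at least one.

\begin{table}[t]
\centering\small
\caption{Orders that characterize cost comparisons}\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Class of problems & Order & Source\\
\midrule
One risk attitude & zonotope, $\geq_1$ & Xia; Chen\\
At most $k$ risk attitudes & $\geq_k$ & Theorem \ref{thm:k}\\
All preferences, or concave ones near a given $u$ & Blackwell, $\geq_{N-1}$ & Theorem \ref{thm:B}\\
Fixed concave utilities, bounded payments & zonotope iff \eqref{RA} & Theorem \ref{thm:suff}\\
One fixed concave utility, any payment interval & zonotope iff \eqref{C} & Theorem \ref{thm:nec}\\
\bottomrule
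\end{tabular}
\end{table}

Table \ref{tab} collects the results. Section \ref{sec:model} sets up the model, Section \ref{sec:orders} states the comparisons, and Section \ref{sec:end} concludes. Proofs are in the appendices.

\subsection{Related Literature}

The paper draws on work on information in agency problems and on orders over experiments.

The first literature starts with Holmstr\"om (1979). Gjesdal (1982) and Grossman and Hart (1983) study the sufficiency of Blackwell's order. Gjesdal shows that noise can help when actions affect risk attitudes, which is why I allow random contracts; see also Arnott and Stiglitz (1988). Kim (1995) gives a criterion weaker than Blackwell's under the first-order approach, and Jewitt (2007) treats many actions.\footnote{The abstract of a CUHK Business School seminar paper, \emph{Ranking Information Systems without the First-Order Approach}, also announces a linear convex criterion, together with the necessity of Blackwell's order for one-dimensional signals with monotone likelihood ratios. I have seen only the abstract.} The closest papers are Xia (2025) and Chen (2026), whose theorem is the case $k=1$ of Theorem \ref{thm:k}. Whitmeyer and Zhao (2026) find a different order for teams paid from a common pool. In these last three papers, no agent's risk attitude depends on his action.

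The zonotope order goes back to Blackwell (1953), and Bertschinger and Rauh (2014) separate it from the Blackwell order. Blackwell (1953) and Torgersen (1970) study a hierarchy indexed by the number of decisions, whereas mine is indexed by the number of mixtures of states. Pinelis (2026) shows that one-dimensional projections do not determine the convex order. Proposition \ref{prop:nested} gives a separation at every level of my hierarchy.

Several tools are borrowed. The dual approach to information rankings appears in Budde and Gaffke (1999), Jewitt (2007), Chen (2026) and Xia (2025). Choosing costs so that every constraint binds is the device in Whitmeyer and Zhao (2026, Theorem 4.1). Sufficiency in Theorem \ref{thm:suff} uses Chen's observation that the zonotope order ranks experiments in quasi-concave decision problems. Sharpness in Theorem \ref{thm:B} uses an extremal convex function in the sense of Johansen (1974). The two experiments in Theorem \ref{thm:nec} are the erasure and symmetric channels familiar from work on the less noisy order (Makur and Polyanskiy, 2018).

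\section{Moral Hazard Problems}\label{sec:model}

The model is that of Xia (2025), with a utility function that may depend on the action.

\paragraph*{Notation}
Vector inequalities are coordinatewise, and $\mu>0$ means that all entries are positive. The vector of ones is $\one$, the unit vectors are $e_n$, and $x_+=\max\{x,0\}$.

\subsection{Principal-Agent Setup}

There are $N\geq2$ states, and $\Delta$ is the set of distributions over them. Payments lie in a nondegenerate interval $I\subseteq\R$. This covers limited liability and ex post budgets. A \emph{utility} is a continuous, strictly increasing function on $I$.

The agent (he) privately chooses an action $a$ from a set $A$. The action induces a state distribution $\mu_a\in\Delta$. If he is paid $t$, his payoff is $u_a(t)-C(a)$, where $u_a$ is a utility and $C(a)\geq0$. His outside option is $\underline u$.

Two utilities have the same \emph{risk attitude} if one is a positive affine transformation of the other. Risk independence is the case of a single attitude. As in Pratt (1964), $w$ is more risk averse than $u$ if $w\circ u^{-1}$ is concave, and less risk averse if it is convex.

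\subsection{Information}

An experiment $\E$ is a row stochastic matrix with $N$ rows and a column $\E_y$ for each of finitely many realizations $y$. Write $\E\geB\E'$ if $\E'=\E G$ for a row stochastic $G$. Write $\E\geZ\E'$ if the zonotope $\{\E v:0\leq v\leq\one\}$ contains that of $\E'$.

For a positively homogeneous function $F$ on $\R^N_+$, put
\[
F[\E]:=\sum_yF(\E_y).
\]
A linear $F$ takes the same value on all experiments.

\begin{fact}[Blackwell, 1953]\label{fact}
If $\E\geB\E'$, then $F[\E]\geq F[\E']$ for every sublinear $F:\R^N\to\R$. Otherwise this inequality fails for some $F$ that is a maximum of finitely many linear functions. With two states, $\geB$ and $\geZ$ coincide.
\end{fact}

Comparing support functions shows that $\E\geZ\E'$ if and only if
\begin{equation}\label{hinge}
\sum_y(\gamma\cdot\E_y)_+\geq\sum_{y}(\gamma\cdot\E'_{y})_+\quad\text{for all }\gamma\in\R^N.
\end{equation}

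I regard an experiment on fewer than $N$ states as one on $N$ states by repeating its last row. Merging the repeated states shows that this preserves every comparison in the paper.

\subsection{Contracting Problem}

A contract $p$ assigns to each realization $y$ a lottery $p_y$ with compact support in $I$. For a utility $w$, it generates the state-dependent utility $\sum_y\E_y\int w\,dp_y\in\R^N$. Let
\[
U_a(p):=\sum_y(\mu_a\cdot\E_y)\int u_a\,dp_y .
\]
The principal (she) wants to implement a target $a_0$. Her cost is $c(p):=\sum_y(\mu_{a_0}\cdot\E_y)\int t\,dp_y$, and she faces the constraints
\begin{align}
U_{a_0}(p)-C(a_0)&\geq U_a(p)-C(a)\quad\text{for all }a\in A,\tag{IC}\\
U_{a_0}(p)-C(a_0)&\geq\underline u.\tag{IR}
\end{align}
A problem $P$ lists $I$, $A$, $a_0$, $(\mu_a,u_a,C(a))_{a\in A}$ and $\underline u$. Its value $\kappa(\E;P)$ is the infimum of $c(p)$ subject to (IC) and (IR), and is $+\infty$ if they cannot be met. With a single concave utility, lotteries are not needed, and the problem is the one in Xia (2025).

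\subsection{Comparing Experiments}

Say that $\E$ is \emph{cheaper} than $\E'$ on a class of problems if $\kappa(\E;P)\leq\kappa(\E';P)$ for every $P$ in the class. Let $\PP$ be the class of all problems, and $\PP^k$ the class with at most $k$ risk attitudes. For a set $\W$ of utilities on $I$ and $u\in\W$, let $\PP(I,u,\W)$ be the class with payment interval $I$, $u_{a_0}=u$, and $u_a\in\W$ for all $a$. Write $\PP(I,u)$ when $\W=\{u\}$.

\section{Comparisons of Experiments}\label{sec:orders}

I begin with an example in which the zonotope order gives the wrong advice.

\begin{example}\label{ex}
There are three states and two performance measures,
\[
\E^{\mathrm{rev}}=\frac12\begin{bmatrix}1&0&0&1\\0&1&0&1\\0&0&1&1\end{bmatrix},\qquad
\E^{\mathrm{exc}}=\frac12\begin{bmatrix}1&1&0\\1&0&1\\0&1&1\end{bmatrix}.
\]
The first reveals the state half of the time. The second always excludes one false state. Bertschinger and Rauh (2014) show that $\E^{\mathrm{rev}}\geZ\E^{\mathrm{exc}}$; see also Xia (2025, Example 2). Let $I=[0,1]$ and $\underline u=3/8$, with three actions:
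\[
\begin{array}{c|ccc}
a&\mu_a&u_a(t)&C(a)\\\hline
a_0&(1/3,1/3,1/3)&\sqrt t&1/8\\
a_1&(1,0,0)&2\sqrt t-t&1/8\\
a_2&(0,3/4,1/4)&\sqrt t&0
\end{array}
\]
Under $\E^{\mathrm{exc}}$, the payments $(0,1,1/4)$ implement $a_0$ at cost $10/24$. Under $\E^{\mathrm{rev}}$, every contract that implements $a_0$ costs at least $11/24$ (Appendix \ref{app:ex}).
\end{example}

The analysis rests on the principal's Lagrangian, maximized one realization at a time. Given utilities $u,w_1,\dots,w_d$ on $I$, a \emph{test function} is
\begin{equation}\label{test}
\Phi(z):=\sup_{t\in I}\Big[(\beta\cdot z)\,u(t)-\sum_{j=1}^d(\nu_j\cdot z)\,w_j(t)-(\mu\cdot z)\,t\Big],\qquad z\in\R^N_+,
\end{equation}
where $\beta\in\R^N$, $\nu_j\geq0$, $\mu\geq0$ and $\mu\neq0$. The sign restriction on $\nu_j$ reflects that the principal only ever wants to lower the payoff from a deviation.

\begin{lem}\label{lem:dual}
\emph{(a)} Suppose $\mu>0$, $\beta\cdot\one\geq\sum_j\nu_j\cdot\one$, and $\Phi[\E]<\Phi[\E']$. Then $\kappa(\E;P)>\kappa(\E';P)$ for some $P$ with payment interval $I$ and at most $d+2$ actions. The target and one deviation have utility $u$, and at most one further deviation has each $w_j$.

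\emph{(b)} Let $P$ have a compact payment interval $I$. Suppose $\Phi[\E]\geq\Phi[\E']$ for every test function on $I$ with $u=u_{a_0}$ and all $w_j\in\{u_a:a\in A\}$. Then $\kappa(\E;P)\leq\kappa(\E';P)$.
\end{lem}

Every contract uses a compact set of payments. So (b) extends to any $I$ if its hypothesis holds on all compact subintervals.

\subsection{Cost with $k$ Risk Attitudes}

With $k$ attitudes, a test function depends on $z$ through $k+1$ linear forms, one for each attitude and one for the principal's cost. This suggests the following order. Write $\E\geq_k\E'$ if
\[
L\E\geB L\E'\quad\text{for every row stochastic }(k+1)\times N\text{ matrix }L.
\]
The rows of $L$ are $k+1$ mixtures of states, and $L\E$ is the information that $\E$ gives about which mixture is in force. The garbling may depend on $L$.

\begin{thm}\label{thm:k}
For any $k\geq1$ and any experiments $\E,\E'$, the following are equivalent:
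\begin{enumerate}
\item[(1)] $\E\geq_k\E'$.
\item[(2)] $\E$ is cheaper than $\E'$ on $\PP^k$.
\item[(3)] $\E$ is cheaper than $\E'$ on the problems in $\PP$ with at most $k+1$ actions.
\item[(4)] For any $I$, any $\mu\in\Delta$ and any utilities $w_1,\dots,w_k$, each contract under $\E'$ is matched by a contract under $\E$ with the same state-dependent utility for every $w_j$ and the same expected payment at $\mu$.
\item[(5)] For every prior and every $k\times N$ matrix $B$, the law of $B\pi$ under $\E$ dominates its law under $\E'$ in the convex order, where $\pi$ is the posterior.
\end{enumerate}
\end{thm}

The main step is necessity. I write an arbitrary decision problem about $k+1$ mixtures as a test function, with decisions encoded as payments. By (4), sufficiency needs only that the $u_a$ span at most $k$ dimensions modulo constants.

\subsection{Cost under General Preferences}

For $k\geq N-1$, the rows of $L$ can include all the states, so $\geq_k$ is the Blackwell order. The utilities in the proof of Theorem \ref{thm:k} need not be concave, however. The next theorem shows that concavity costs exactly one more attitude.

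\begin{thm}\label{thm:B}
Fix a compact interval $I$, a smooth utility $u$ with $u'>0>u''$ on $I$, and a $C^\infty$ neighborhood of $u$. Let $\W$ consist of the utilities in this neighborhood that are more risk averse than $u$. For any $\E,\E'$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\E\geB\E'$.
\item[(2)] $\E$ is cheaper than $\E'$ on $\PP$.
\item[(3)] $\E$ is cheaper than $\E'$ on $\PP^{N-1}$.
\item[(4)] $\E$ is cheaper than $\E'$ on $\PP^N\cap\PP(I,u,\W)$.
\end{enumerate}
For $N\geq3$, both counts are sharp. Being cheaper on $\PP^{N-2}$ does not imply (1). Neither does being cheaper on all problems in $\PP^{N-1}$ in which $u_{a_0}$ is concave.
\end{thm}

Condition (4) shows that the zonotope theorem is fragile. Once deviations may raise risk aversion at all, the only comparisons that hold throughout a neighborhood of $u$ are Blackwell's.

\subsection{When the Zonotope Order Is Sufficient}

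I now hold preferences fixed. Let $I$ be compact, let $\W$ be a set of concave utilities, and let $u\in\W$ be the utility at the target. Call $t\in I$ \emph{extreme} if it is not interior to an interval on which $u$ is affine. Consider the condition
\begin{equation}\label{RA}\tag{RA}
\int u\,dq=u(t)\ \Longrightarrow\ \int w\,dq\geq w(t)\qquad\text{for all }w\in\W,\text{ extreme }t,\text{ and lotteries }q.
\end{equation}
It says that replacing a sure extreme payment by an equally good gamble never hurts a deviator. If $u$ is strictly concave, \eqref{RA} holds exactly when every $w\in\W$ is less risk averse than $u$. If $u$ is linear, it always holds.

\begin{thm}\label{thm:suff}
Let $N\geq3$. The following are equivalent:
\begin{enumerate}
\item[(1)] Condition \eqref{RA} holds.
\item[(2)] For any $\E,\E'$, we have $\E\geZ\E'$ if and only if $\E$ is cheaper than $\E'$ on $\PP(I,u,\W)$.
\item[(3)] $\E^{\mathrm{rev}}$ is cheaper than $\E^{\mathrm{exc}}$ on the problems in $\PP(I,u,\W)$ with at most three actions.
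\end{enumerate}
\end{thm}

Under \eqref{RA}, the choice of payment after each realization splits into yes-or-no decisions, each about granting one more unit of utility. The zonotope order is the right one for such decisions. When \eqref{RA} fails, the principal sometimes prefers to skip a range of payments and gamble between its ends. The test function then violates Hlawka's inequality, which is the comparison between $\E^{\mathrm{rev}}$ and $\E^{\mathrm{exc}}$.

If $u$ is concave and every $w\in\W$ is less risk averse than $u$, the sufficiency proof works for any payment interval. For example, suppose effort costs money, so that $u_a(t)=\tilde u(t-k_a)$, where $\tilde u$ is concave with decreasing absolute risk aversion. If the target has the largest $k_a$, the zonotope order is sufficient, even with infinitely many risk attitudes.

\subsection{When the Zonotope Order Is Necessary}

Now fix any interval $I$ and a single concave utility $u$. The zonotope order is sufficient on $\PP(I,u)$. The question is whether it asks too much.

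Let $J:=u(I)$ and $h:=u^{-1}$, and define
\[
\phi(x):=\sup_{v\in J}\,[xv-h(v)].
\]
Let $D$ be the interior of $\{\phi<\infty\}$, and let $m:=\phi''$, a nonnegative measure on $D$. In words, $m(Q)$ is the length of the range of utility levels at which the marginal cost of utility, $1/u'$, lies in $Q$. For an interval $Q$, let $\varepsilon Q$ be the interval with the same center and $\varepsilon$ times the length. The relevant condition is:
\begin{equation}\label{C}\tag{C}
\text{for every }\varepsilon\in(0,1),\text{ some compact interval }Q\subset D\text{ has }m(\varepsilon Q)>(1-\varepsilon)\,m(Q).
\end{equation}
It says that, viewed at some scale, the principal's optimal utility schedule $\phi'$ is nearly a single step. The following two-state experiments test for it:
\[
\E^{\theta}=\begin{bmatrix}\theta&0&1-\theta\\0&\theta&1-\theta\end{bmatrix},\qquad
\E^{\mathrm{sym}}=\begin{bmatrix}3/4&1/4\\1/4&3/4\end{bmatrix}.
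\]

\begin{thm}\label{thm:nec}
The following are equivalent:
\begin{enumerate}
\item[(1)] Condition \eqref{C} holds.
\item[(2)] For any $\E,\E'$, we have $\E\geZ\E'$ if and only if $\E$ is cheaper than $\E'$ on the two-action problems in $\PP(I,u)$.
\item[(3)] For any $\E,\E'$, we have $\E\geZ\E'$ if and only if $\E$ is cheaper than $\E'$ on $\PP(I,u)$.
\item[(4)] For no $\theta<1/2$ is $\E^\theta$ cheaper than $\E^{\mathrm{sym}}$ on $\PP(I,u)$.
\end{enumerate}
\end{thm}

Condition \eqref{C} holds whenever $J$ is bounded, and so whenever $I$ is compact. This includes the risk neutral case with limited liability and a budget, which is the class Xia (2025) uses for necessity. The condition fails for $u(t)=\sqrt t$ on $[0,\infty)$ and for exponential utility on $\R$. For constant relative risk aversion $\rho>0$ on $[1,\infty)$, it holds if and only if $\rho\geq1$. Appendix \ref{app:ex} verifies these claims.

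\subsection{Relations between the Orders}

\begin{prop}\label{prop:nested}
As sets of ranked pairs,
\[
\geZ\;=\;\geq_1\;\supsetneq\;\geq_2\;\supsetneq\;\cdots\;\supsetneq\;\geq_{N-1}\;=\;\geB.
\]
\end{prop}

The separating pairs generalize Example \ref{ex}. With $k+2$ states, revealing the state with probability $1-1/(2k+2)$ dominates excluding one false state in $\geq_k$, but not in $\geq_{k+1}$.

\section{Concluding Remarks}\label{sec:end}

The gap between the zonotope order and the Blackwell order is accounted for by the number of ways in which the agent can evaluate risk. One attitude gives the first order, and enough attitudes give the second. Risk independence is more than the zonotope order needs. What it needs is that gambles do not help to deter deviations.

Three questions remain open here. First, Theorem \ref{thm:B} gives families of preferences that force the Blackwell order, but I have no primitive condition that is necessary and sufficient for a given family to do so. Second, the proofs place the order for $k\geq2$ concave attitudes between $\geq_{k-1}$ and $\geq_k$, without a simple description of it. Third, I treat only finitely many states and realizations.

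\section*{References}
\begingroup\small
Arnott, R., and J. Stiglitz (1988). Randomization with asymmetric information. \emph{RAND Journal of Economics} 19, 344--362.

Bertschinger, N., and J. Rauh (2014). The Blackwell relation defines no lattice. \emph{IEEE International Symposium on Information Theory}, 2479--2483.

Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.

Budde, J., and N. Gaffke (1999). A class of extremum problems related to agency models with imperfect monitoring. \emph{Mathematical Methods of Operations Research} 50, 101--120.

Chen, K. (2026). Ranking statistical experiments via the linear convex order and the Lorenz zonoid: Economic applications. arXiv:2502.06530, first version 2025.

Gjesdal, F. (1982). Information and incentives: The agency information problem. \emph{Review of Economic Studies} 49, 373--390.

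Grossman, S., and O. Hart (1983). An analysis of the principal-agent problem. \emph{Econometrica} 51, 7--45.

Holmstr\"om, B. (1979). Moral hazard and observability. \emph{Bell Journal of Economics} 10, 74--91.

Holmstr\"om, B. (1982). Moral hazard in teams. \emph{Bell Journal of Economics} 13, 324--340.

Jewitt, I. (2007). Information order in decision and agency problems. Working paper.

Johansen, S. (1974). The extremal convex functions. \emph{Mathematica Scandinavica} 34, 61--68.

Kim, S. K. (1995). Efficiency of an information system in an agency model. \emph{Econometrica} 63, 89--102.

Makur, A., and Y. Polyanskiy (2018). Comparison of channels: Criteria for domination by a symmetric channel. \emph{IEEE Transactions on Information Theory} 64; arXiv:1609.06877.

Pinelis, I. (2026). Does the convex order between the distributions of linear functionals imply the convex order between the probability distributions over $\R^d$? \emph{American Mathematical Monthly}.

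Pratt, J. (1964). Risk aversion in the small and in the large. \emph{Econometrica} 32, 122--136.

Torgersen, E. (1970). Comparison of experiments when the parameter space is finite. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 16, 219--249.

Whitmeyer, M., and Z. Zhao (2026). The dividing-the-pie order. arXiv:2612.33092.

Xia, Z. (2025). Comparisons of experiments in moral hazard problems. arXiv:2507.12476.
\par\endgroup

\appendix

\section{Test Functions}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
(a) Rescale $\Phi$ so that $\mu\in\Delta$, and discard any $j$ with $\nu_j=0$. Put $\lambda_j:=\nu_j\cdot\one$ and $\lambda_0:=\beta\cdot\one-\sum_j\lambda_j\geq0$. Since $\mu>0$, the vector
\[
\mu_*:=\mu+\big((\beta\cdot\one)\mu-\beta\big)/\lambda_*
\]
lies in $\Delta$ for large $\lambda_*>0$. Take a target with distribution $\mu$ and utility $u$, a deviation $*$ with $(\mu_*,u)$, and deviations $j$ with $(\nu_j/\lambda_j,w_j)$. Define
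\[
\mathcal L(p):=-c(p)+\lambda_0U_{a_0}(p)+\sum_{a\neq a_0}\lambda_a\big(U_{a_0}(p)-U_a(p)\big).
\]
Collecting terms shows that $\sup_p\mathcal L(p)$ equals $\Phi[\E]$ under $\E$ and $\Phi[\E']$ under $\E'$.

Choose $p'$ under $\E'$ with $\mathcal L(p')>\Phi[\E]$. Set $\underline u:=\min_aU_a(p')$ and $C(a):=U_a(p')-\underline u$. Then $p'$ satisfies all constraints with equality. Any feasible $p$ under $\E$ therefore has $\mathcal L(p)+c(p)\geq\mathcal L(p')+c(p')$. Hence $c(p)\geq c(p')+\mathcal L(p')-\Phi[\E]$, and so $\kappa(\E;P)>c(p')\geq\kappa(\E';P)$.

(b) Let $p'$ be feasible under $\E'$. It suffices to find $p$ under $\E$ at which each of $-c$, $U_{a_0}$ and $U_{a_0}-U_a$, $a\in A$, is at least its value at $p'$. The set of contracts is weakly compact and these functions are continuous, so it is enough to treat finitely many of them.

If no such $p$ exists, a separating hyperplane gives a nonnegative combination $\mathcal L$ of these functions whose maximum under $\E$ is below $\mathcal L(p')$. By compactness, the strict inequality survives a small increase in the weight on $-c$. Then $\max\mathcal L$ has the form $\Phi[\cdot]$ for a test function allowed in (b). This gives $\Phi[\E]<\mathcal L(p')\leq\Phi[\E']$, a contradiction.
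\end{proof}

\begin{lem}\label{lem:forms}
Let $T$ be a $(k+1)\times N$ matrix whose first row is nonnegative, let $\psi:\R^{k+1}\to\R$ be sublinear, and let $F(z)=\psi(Tz)$. If $\E\geq_k\E'$, then $F[\E]\geq F[\E']$.
\end{lem}

\begin{proof}
By continuity, assume that the first row is strictly positive. Adding a large multiple of it makes every other row positive. After normalizing rows, $T=SL$ with $L$ row stochastic and $S$ square. Apply Fact \ref{fact} to $L\E\geB L\E'$ and the sublinear function $\psi\circ S$.
\end{proof}

\section{Omitted Proofs}

\begin{proof}[Proof of Proposition \ref{prop:nested}]
The orders are nested because $L$ may repeat a row. Clearly $\geq_{N-1}$ equals $\geB$. Lemma \ref{lem:forms} and \eqref{hinge} show that $\geq_1$ implies $\geZ$. Conversely, $\E\geZ\E'$ gives $L\E\geZ L\E'$, and for two rows this is Blackwell dominance.

For strictness, take $n=k+2\leq N$ states and $\varepsilon=1/(2n-2)$. Let $\E$ have the columns $(1-\varepsilon)e_i$, $i\leq n$, and $\varepsilon\one$. Let $\E'$ have the columns $2\varepsilon(\one-e_i)$, $i\leq n$. For $F(z)=-\min_iz_i$ we have $F[\E]=-\varepsilon<0=F[\E']$. So $\E$ does not dominate $\E'$ in $\geB$, which equals $\geq_{k+1}$ on $n$ states.

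Now take any row stochastic $(k+1)\times n$ matrix $L$. It has a kernel vector $\xi\neq0$, and $\xi$ is neither strictly positive nor strictly negative. After scaling and relabeling, $\xi_1=1=\max_i|\xi_i|$ and $\xi_2\leq0$. Form $\tilde\E$ from $\E'$ by adding $\varepsilon\xi$ to the first column and subtracting it from the second. Then $\tilde\E$ is an experiment, and $L\tilde\E=L\E'$.

Every entry in the first column of $\tilde\E$ is at least $\varepsilon$. So $\tilde\E$ is a garbling of $\E$: send the uninformative realization to the first column, and produce the remaining probability from the revealed state. Hence $L\E\geB L\E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
$(1)\Rightarrow(4)$. We may take $I$ compact. The attainable tuples of $k$ state-dependent utilities and an expected payment form a compact convex set. Its support function in the direction $(\beta_1,\dots,\beta_k,\alpha)$ is $F[\E]$, where
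\[
F(z)=\max_{t\in I}\Big[\sum_{j=1}^k(\beta_j\cdot z)w_j(t)+\alpha(\mu\cdot z)t\Big].
\]
By Lemma \ref{lem:forms}, the set for $\E$ contains the set for $\E'$.

$(4)\Rightarrow(2)$. Let the $w_j$ represent the risk attitudes, and let $\mu=\mu_{a_0}$. The matching contract has the same cost and the same $U_a$ for every $a$.

$(1)\Rightarrow(3)$. Let the rows of $L$ be the $\mu_a$, repeated if necessary. Garble the realization as in $L\E\geB L\E'$, and then apply the contract for $\E'$. Every action leads to the same distribution of payments as before.

$(1)\Rightarrow(5)$. Let $\nu$ be the prior. On the finitely many relevant points, a convex function on $\R^k$ agrees with a maximum of finitely many affine functions. Its expectation at $B\pi$ is then $F[\E]$, where $F$ is a sublinear function of $(\nu\cdot z,\,B\operatorname{diag}(\nu)z)$. Apply Lemma \ref{lem:forms}.

For the converses, suppose (1) fails. By Fact \ref{fact}, there are $\mu_0,\dots,\mu_k\in\Delta$ and numbers $g_{ij}$ such that
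\begin{equation}\label{F}
F(z):=\max_{1\leq i\leq r}\sum_{j=0}^kg_{ij}\,(\mu_j\cdot z)\qquad\text{satisfies}\qquad F[\E]<F[\E'].
\end{equation}
Here $r\geq2$, since $F$ is not linear. After a small perturbation, $\mu_0>0$ and, for each $j$, the numbers $g_{1j},\dots,g_{rj}$ are distinct.

Take the prior $\mu_0$ and $B_{jn}=\mu_{j,n}/\mu_{0,n}$. Then $F[\E]$ is the expectation of the convex function $\max_i[g_{i0}+\sum_{j\geq1}g_{ij}(B\pi)_j]$, so (5) fails.

To refute (2) and (3), label the indices so that $s_i:=-g_{ik}$ increases in $i$. Choose $\Lambda\geq1$ so large that $t_i:=\Lambda s_i-g_{i0}$ increases in $i$. Choose $\varepsilon>0$ so small that $s_i-\varepsilon g_{ij}$ increases in $i$ for each $1\leq j\leq k-1$. On $I=[t_1,t_r]$, define utilities by linear interpolation of
\[
u(t_i)=s_i,\qquad w_j(t_i)=s_i-\varepsilon g_{ij}\quad(1\leq j\leq k-1).
\]
Put $\mu=\mu_0$, $\nu_j=\mu_j/\varepsilon$, and $\beta=\Lambda\mu_0-\mu_k+\sum_{j=1}^{k-1}\nu_j$.

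The bracket in \eqref{test} is linear between consecutive $t_i$. At $t_i$ it equals
\[
(\mu_0\cdot z)(\Lambda s_i-t_i)-(\mu_k\cdot z)s_i+\sum_{j=1}^{k-1}(\mu_j\cdot z)g_{ij}=\sum_{j=0}^kg_{ij}(\mu_j\cdot z).
\]
Thus $\Phi=F$. Also $\beta\cdot\one-\sum_j\nu_j\cdot\one=\Lambda-1\geq0$. Lemma \ref{lem:dual}(a) gives a problem with at most $k$ attitudes and $k+1$ actions in which $\E$ costs strictly more than $\E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Garbling the realization before applying the contract proves $(1)\Rightarrow(2)$. Condition (2) implies (3) and (4). Theorem \ref{thm:k} gives $(3)\Rightarrow(1)$.

$(4)\Rightarrow(1)$. I show that being cheaper on $\PP^{k+1}\cap\PP(I,u,\W)$ implies $\geq_k$. The case $k=N-1$ is the claim.

Suppose $\geq_k$ fails, and take $F$ as in \eqref{F}. Multiplying all $g_{ij}$ by a positive number and adding a constant to all $g_{i0}$ preserves the strict inequality. So we may assume that the points $t_i:=-g_{i0}$ increase from $\min I$ to $\max I$. For $1\leq j\leq k$, let $f_j$ interpolate $f_j(t_i)=-g_{ij}$ linearly. Then
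\begin{equation}\label{F2}
F(z)=\max_{t\in I}\Big[-(\mu_0\cdot z)t-\sum_{j=1}^k(\mu_j\cdot z)f_j(t)\Big].
\end{equation}
Replace each $f_j$ by a uniformly close polynomial, and redefine $F$ by \eqref{F2}. The strict inequality persists.

The function $h=u^{-1}$ has $h''>0$ on the compact interval $u(I)$. So there is $K>0$ such that every $f_j\circ h-Kh$ is concave. For small $\varepsilon>0$, the functions
\[
w_j(t):=u(t)+\varepsilon\big(f_j(t)-Kt\big)
\]
therefore lie in $\W$. Put $\nu_j=\mu_j/\varepsilon$, $\beta=\sum_j\nu_j$ and $\mu=\mu_0+K\sum_{j\geq1}\mu_j>0$. Then \eqref{test} equals \eqref{F2}, and Lemma \ref{lem:dual}(a) gives the required problem.

\emph{Sharpness.} Let $N\geq3$. The claim about $\PP^{N-2}$ follows from Theorem \ref{thm:k} and Proposition \ref{prop:nested}.

For the other claim, let $\mathcal G$ be the set of functions $\Phi+\ell$ restricted to $\Delta$. Here $\ell$ is linear, and $\Phi$ is a test function on any compact interval with $u$ concave and $d=N-2$. Consider a problem in $\PP^{N-1}$ with $u_{a_0}$ concave. After merging terms with the same attitude, all test functions in Lemma \ref{lem:dual}(b) belong to $\mathcal G$. So it suffices to find experiments that are ranked by all of $\mathcal G$ but not by $\geB$. Let $o=\one/N$.

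\emph{Step 1: each $g\in\mathcal G$ is affine on a segment from $o$ to the boundary of $\Delta$.}
Let $T$ be the $N\times N$ matrix with rows $\beta,\nu_1,\dots,\nu_{N-2},\mu$, and let $t^*$ attain the maximum in \eqref{test} at $o$. Since $u$ is concave, $t^*$ also maximizes $b^*u(t)-m^*t$ for some $(b^*,m^*)\neq0$ with $m^*\geq0$.

If $T$ is singular, choose $\xi\in\ker T$ with a negative entry. Otherwise solve $T\xi=(b^*,0,\dots,0,m^*)$. In that case $\nu_1\neq0$ and $\nu_1\cdot\xi=0$, so $\xi$ is not strictly positive. In both cases $t^*$ is a maximizer at $\xi$ and at $o+s\xi$ for all $s\geq0$.

If $\xi\geq0$, put $z=\xi$. Otherwise let $z$ be the point where $o+s\xi$ meets the boundary of $\R^N_+$; it is nonzero because $\mu\cdot z\geq\mu\cdot o>0$. Since $t^*$ is a maximizer at both $o$ and $z$, the function $\Phi$ is linear on the cone they span. Normalizing $z$ proves the step.

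\emph{Step 2: a linear inequality.}
Let $\ell_n(z):=(\one\cdot z)/(2N)-z_n$ and $f:=\max\{0,\ell_1,\dots,\ell_N\}$. Let $K_0:=\{z\in\Delta:f(z)=0\}$ and $K_n:=\{z\in\Delta:f(z)=\ell_n(z)\}$. These are full-dimensional polytopes in $\Delta$, and $o$ is interior to $K_0$.

For a polytope $K$, let $\gap_K(g)$ be the average of $g$ over the vertices of $K$, minus the value of $g$ at their barycenter. For convex $g$ it is nonnegative, and it is zero only if $g$ is affine on $K$. I claim that some $\delta>0$ satisfies
\begin{equation}\label{gap}
\sum_{n=0}^N\gap_{K_n}(g)\geq\delta\gap_\Delta(g)\qquad\text{for all }g\in\mathcal G.
\end{equation}
Suppose not. After scaling and subtracting linear functions, there are $g_i\in\mathcal G$ that vanish at the vertices of $\Delta$, have $g_i(o)=-1$, and have $\sum_n\gap_{K_n}(g_i)\to0$. Convexity gives $-N\leq g_i\leq0$, because each $z\in\Delta$ satisfies $o=z/N+(1-1/N)z'$ for some $z'\in\Delta$.

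Pass to a subsequence along which three things converge: the $g_i$, locally uniformly in the interior of $\Delta$; their values at the finitely many points in \eqref{gap}; and the boundary endpoints from Step 1, say to $z^*$. Then $g:=\limsup g_i$ is convex and is not affine on $\Delta$. It is affine on each $K_n$, and on the segment $[o,z^*)$.

Subtract from $g$ the affine function that agrees with it on $K_0$. The remainder vanishes on the facet $K_0\cap K_n$, so it equals $\alpha_n\ell_n$ on $K_n$. For distinct $n,n'\geq1$, the set $K_n\cap K_{n'}$ contains a third vertex of $\Delta$, where $\ell_n=\ell_{n'}>0$. Hence all $\alpha_n$ are equal, and the remainder is a nonzero multiple of $f$. But $f$ vanishes near $o$ and is positive near $z^*$, so it is not affine on $[o,z^*)$. This proves \eqref{gap}.

\emph{Step 3: the experiments.}
Write the left side of \eqref{gap} minus the right side as a finite sum $\sum_i\sigma_ig(z_i)$. It vanishes for linear $g$, so $s:=\sum_i(\sigma_i)_+z_i=\sum_i(-\sigma_i)_+z_i$. Choose $\eta>0$ with $\eta s\leq\one$. Let $\E$ have the columns $\eta(\sigma_i)_+z_i$ and $\one-\eta s$. Let $\E'$ have the columns $\eta(-\sigma_i)_+z_i$ and $\one-\eta s$.

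For positively homogeneous $g$, we have $g[\E]-g[\E']=\eta\sum_i\sigma_ig(z_i)$. This is nonnegative on $\mathcal G$ by \eqref{gap}. For $g=f$ it equals $-\eta\delta/(2N)<0$, so $\E\not\geB\E'$.
\end{proof}

The proof of Theorem \ref{thm:suff} uses Theorem \ref{thm:nec}, so I prove the latter first.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Theorem \ref{thm:k} with $k=1$ shows that the zonotope order is always sufficient here. Hence $(2)\Rightarrow(3)$. Taking $\gamma=(1,-1)$ in \eqref{hinge} shows that $\E^\theta\not\geZ\E^{\mathrm{sym}}$ for $\theta<1/2$. Hence $(3)\Rightarrow(4)$.

With $d=0$ and $\mu\cdot z>0$, a test function is
\[
\Phi(z)=(\mu\cdot z)\,\phi\Big(\frac{\beta\cdot z}{\mu\cdot z}\Big).
\]

$(1)\Rightarrow(2)$. Suppose $\E\not\geZ\E'$. By \eqref{hinge}, some $\gamma$ has $\sum_y|\gamma\cdot\E_y|<\sum_y|\gamma\cdot\E'_y|$. After a sign change, a perturbation and a rescaling, $\gamma\cdot\one>0$ and $|\gamma_n|\leq1/N$ for all $n$. Let $\mu=\one/N$. For small $\varepsilon$, take $Q=[x_0-r,x_0+r]$ from \eqref{C}, and put $\beta=x_0\mu+r\gamma$.

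On $Q$, the function $\phi(x)$ is an affine function plus $\frac12\int_Q|x-x'|\,dm(x')$. Let $\tilde m$ be the restriction of $m$ to $Q$, moved affinely to $[-1,1]$ and normalized to mass one. Then
\[
\frac{2\Phi(z)}{r\,m(Q)}=\ell(z)+\int|\gamma\cdot z-\xi\,\mu\cdot z|\,d\tilde m(\xi),
\]
with $\ell$ linear. By \eqref{C}, $\int|\xi|\,d\tilde m\leq2\varepsilon$. So the last integral is within $2\varepsilon\,\mu\cdot z$ of $|\gamma\cdot z|$, and $\Phi[\E]<\Phi[\E']$ for small $\varepsilon$.

Since $h$ is increasing, $\phi$ is affine or infinite on $(-\infty,0)$, where $m$ therefore has no mass. As $m(\varepsilon Q)>0$, we get $x_0\geq-\varepsilon r$. Thus $\beta\cdot\one\geq r(\gamma\cdot\one-\varepsilon)\geq0$ for small $\varepsilon$. Lemma \ref{lem:dual}(a) gives a two-action problem in which $\E$ costs strictly more.

$(4)\Rightarrow(1)$. Suppose \eqref{C} fails. Then some $\varepsilon\in(0,1)$ has $m(\varepsilon Q)\leq(1-\varepsilon)m(Q)$ for all compact intervals $Q\subset D$. By iteration, there is $\eta\in(0,1/12)$ with
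\begin{equation}\label{rd}
m(12\eta Q)\leq m(Q)/12\qquad\text{for all such }Q.
\end{equation}
Put $\theta=(1-\eta)/2$. I show that $\E^\theta$ is cheaper than $\E^{\mathrm{sym}}$. It suffices to work with two states.

\emph{Step 1: $\Phi[\E^\theta]\geq\Phi[\E^{\mathrm{sym}}]$ for all $\beta\in\R^2$ and $\mu\in\Delta$.}
We may assume that $\Phi(e_1)$ and $\Phi(e_2)$ are finite. Then $g(s):=\Phi(1-s,s)$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. Let $\sigma:=g''$ on $(0,1)$ and $\tau(s):=|s-1/2|$. Taking second differences gives
\begin{equation}\label{sd}
\Phi[\E^\theta]-2g(\tfrac12)=\theta\int(\tfrac12-\tau)\,d\sigma,\qquad
\Phi[\E^{\mathrm{sym}}]-2g(\tfrac12)=\int(\tfrac14-\tau)_+\,d\sigma.
\end{equation}
Put $q(s):=\mu\cdot(1-s,s)$, $x(s):=\beta\cdot(1-s,s)/q(s)$ and $\chi:=|\beta_2\mu_1-\beta_1\mu_2|$. If $\chi=0$, then $x$ is constant, $g$ is affine, and there is nothing to prove. Otherwise $x$ is strictly monotone and maps $(0,1)$ into $D$. Differentiating $g=q\,\phi(x)$ twice gives
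\[
d\sigma(s)=\frac{\chi}{q(s)}\,dm(x(s)),\qquad\text{and also}\qquad|x(s)-x(\tfrac12)|=\frac{2\chi\,\tau(s)}{q(s)}.
\]
Where $\tau\leq1/4$, we have $1/4\leq q\leq3/4$. Let $Q$ have center $x(1/2)$ and radius $2\chi/3$. Then $Q\subseteq x(\{\tau\leq1/4\})$ and $x(\{\tau\leq\eta\})\subseteq12\eta Q$. By \eqref{rd},
\[
\sigma(\tau\leq\eta)\leq4\chi\,m(12\eta Q)\leq\tfrac13\chi\,m(Q)\leq\tfrac14\,\sigma(\tau\leq\tfrac14).
\]
Let $d\Gamma:=(\frac12-\tau)\,d\sigma$, with total mass $|\Gamma|<\infty$. Then $\Gamma(\tau\leq\eta)\leq\frac18\sigma(\tau\leq\frac14)\leq\frac12|\Gamma|$. Since $(\frac14-\tau)_+\leq(\frac12-\tau)^2$,
\[
\int(\tfrac14-\tau)_+\,d\sigma\leq\int(\tfrac12-\tau)\,d\Gamma\leq\Big(\frac12-\frac\eta2\Big)|\Gamma|=\theta|\Gamma|.
\]
By \eqref{sd}, this proves the step.

\emph{Step 2: costs.}
Fix a problem with target distribution $\mu$. The least cost of generating a state-dependent utility $\bar x\in\R^2$ under $\E$ is
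\[
H_\E(\bar x):=\inf\Big\{\sum_y(\mu\cdot\E_y)h(v_y):\ v_y\in J,\ \E v=\bar x\Big\}.
\]
Lotteries do not lower it, by Jensen's inequality. The function $H_\E$ is convex and never equals $-\infty$. Its conjugate at $\beta$ is $\Phi[\E]$.

The interval $J$ is unbounded, since otherwise \eqref{C} would hold (Appendix \ref{app:ex}). It follows that $H_{\E^\theta}$ is finite on the open set $(\operatorname{int}J)^2$. Indeed, if $J$ is unbounded above, give the uninformative realization the utility $v_0=\min_n\bar x_n$, and give realization $n$ the utility $v_0+(\bar x_n-v_0)/\theta$. If $J$ is unbounded below, use $v_0=\max_n\bar x_n$ instead.

A constant contract under $\E^{\mathrm{sym}}$ is also available under $\E^\theta$. Any other deterministic contract generates some $\bar x\in(\operatorname{int}J)^2$. A proper convex function equals its biconjugate in the interior of its domain, so Step 1 gives
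\[
H_{\E^\theta}(\bar x)=\sup_\beta\big(\beta\cdot\bar x-\Phi[\E^\theta]\big)\leq\sup_\beta\big(\beta\cdot\bar x-\Phi[\E^{\mathrm{sym}}]\big)\leq H_{\E^{\mathrm{sym}}}(\bar x).
\]
The constraints depend on the contract only through $\bar x$. Hence $\kappa(\E^\theta;P)\leq\kappa(\E^{\mathrm{sym}};P)$, and (4) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Work with $v=u(t)$ on the compact interval $J=u(I)$. Let $h=u^{-1}$ and $\hat w=w\circ h$, and let $\check w$ be the convex envelope of $\hat w$ on $J$. Let $X\subseteq J$ be the image of the extreme payments. It is closed and contains both endpoints of $J$. Condition \eqref{RA} says that $\hat w=\check w$ on $X$ for every $w\in\W$.

$(1)\Rightarrow(2)$. Necessity of the zonotope order follows from Theorem \ref{thm:nec}, because $J$ is bounded and $\PP(I,u)\subseteq\PP(I,u,\W)$.

For sufficiency, consider a component of $J\setminus X$. On it $h$ is affine, so $\hat w$ is concave. Let $\ell$ be the affine function that agrees with $\hat w$ at the two ends of the component. Then $\max\{\check w,\ell\}$ is a convex minorant of $\hat w$ on $J$, so $\check w=\ell$ on the component.

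The bracket in \eqref{test} is therefore convex in $v$ on each component, whether it is written with the $\hat w_j$ or the $\check w_j$. Both versions attain their maximum on $X$, where they agree. Thus
\[
\Phi(z)=\max_{v\in J}z\cdot g(v),\qquad g(v):=v\beta-\sum_j\check w_j(v)\nu_j-h(v)\mu.
\]
Each coordinate of $g$ is concave and continuous, hence absolutely continuous. For $z\geq0$, the derivative $z\cdot g'(v)$ is nonincreasing in $v$. Therefore
\[
\Phi(z)=z\cdot g(\min J)+\int_J\big(z\cdot g'(v)\big)_+\,dv.
\]
By \eqref{hinge}, $\E\geZ\E'$ implies $\Phi[\E]\geq\Phi[\E']$. Apply Lemma \ref{lem:dual}(b). If every $\hat w$ is already convex, this argument applies directly on every compact subinterval of any $I$, as claimed after the theorem.

$(2)\Rightarrow(3)$ holds because $\E^{\mathrm{rev}}\geZ\E^{\mathrm{exc}}$.

$(3)\Rightarrow(1)$. Suppose $\check w(v_0)<\hat w(v_0)$ for some $w\in\W$ and $v_0\in X$. Then $v_0$ is interior to $J$. Define
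\[
\Psi(\xi):=\max_{v\in J}\,[\xi_1v-\xi_2\hat w(v)-\xi_3h(v)],\qquad\xi\in\R^3.
\]
We have $\Psi(\xi+\xi')\leq\Psi(\xi)+\Psi(\xi')$, with equality exactly when $\xi$ and $\xi'$ share a maximizer.

For large $\lambda>0$, the function $h+\lambda\hat w$ lies strictly above its convex envelope at $v_0$. Let $b$ be a subgradient of that envelope at $v_0$, and put $\xi=\eta(b,\lambda,1)$ with $\eta>0$. Then $v_0$ is not a maximizer at $\xi$, but there are maximizers on both sides of it. Let $v_-<v_0<v_+$ be the nearest ones.

Since $v_0\in X$, the function $h$ is not affine on $[v_-,v_+]$. Let $b_0>0$ be the slope of its chord there, and put $\zeta=(b_0,0,1)$. All maximizers at $\zeta$ lie in $(v_-,v_+)$. So $\xi$ and $\zeta$ share none, and
\[
\Psi(\xi+\zeta)<\Psi(\xi)+\Psi(\zeta).
\]
The one-sided derivatives satisfy $0\leq h'_+(v_-)<b_0<h'_-(v_+)\leq\infty$. Hence $\zeta=\zeta_-+\zeta_+$, where $\zeta_-$ is a positive multiple of $(h'_+(v_-),0,1)$ and $\zeta_+$ is a positive multiple of $(1,0,1/h'_-(v_+))$. The point $v_\pm$ is a maximizer at $\zeta_\pm$, so
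\[
\Psi(\xi+\zeta_\pm)=\Psi(\xi)+\Psi(\zeta_\pm).
\]

On three states, let $\Phi(z):=\Psi(z_1\xi+z_2\zeta_-+z_3\zeta_+)$. This is a test function with $d=1$, $\beta\cdot\one=\eta b+b_0$ and $\nu_1\cdot\one=\eta\lambda$. For small $\eta$ it has $\beta\cdot\one\geq\nu_1\cdot\one$. Moreover,
\begin{align*}
2\Phi[\E^{\mathrm{rev}}]&=\Psi(\xi)+\Psi(\zeta_-)+\Psi(\zeta_+)+\Psi(\xi+\zeta)\\
&<\Psi(\xi+\zeta_-)+\Psi(\xi+\zeta_+)+\Psi(\zeta)=2\Phi[\E^{\mathrm{exc}}].
\end{align*}
Since $I$ is compact, the strict inequality survives a small perturbation that makes $\mu>0$. Lemma \ref{lem:dual}(a) then contradicts (3).
\end{proof}

\section{Examples}\label{app:ex}

\paragraph*{Example \ref{ex}}
Put the multipliers $1$, $2/3$ and $4/3$ on (IR) and on the incentive constraints for $a_1$ and $a_2$. Any feasible contract has $U_{a_0}\geq1/2$, $U_{a_0}\geq U_{a_1}$ and $U_{a_0}-U_{a_2}\geq1/8$. So its Lagrangian is at least $2/3-c(p)$.

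The associated test function has $\beta=(1,0,2/3)$, $\nu_1=(2/3,0,0)$ and $\mu=\one/3$. With $v=\sqrt t\in[0,1]$, its brackets at the four columns of $\E^{\mathrm{rev}}$ are
\[
\tfrac16(v^2-v),\qquad-\tfrac16v^2,\qquad\tfrac16(2v-v^2),\qquad\tfrac16(v-v^2).
\]
Their maxima sum to $5/24$. Hence $c(p)\geq2/3-5/24=11/24$.

\paragraph*{Bounded utility}
If $J$ is bounded, then $D=\R$, and $m(\R)$ is the length of $J$, which is positive and finite. Taking $Q=[-R,R]$ with $R\to\infty$ gives \eqref{C}.

\paragraph*{Monotone densities}
If $m$ has a monotone density on $D$, one outer third of any $Q$ has at least the mass of the middle third. So \eqref{C} fails at $\varepsilon=1/3$. For $u(t)=\sqrt t$ on $[0,\infty)$, we have $D=\R$ and $\phi'(x)=x_+/2$. For $u(t)=-e^{-t}$ on $\R$, we have $D=(0,\infty)$ and $\phi'(x)=-1/x$. Both densities are monotone.

\paragraph*{Constant relative risk aversion}
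Let $u'(t)=t^{-\rho}$ on $[1,\infty)$. Then $D=\R$ and $\phi'(x)=u(\max\{1,x\}^{1/\rho})$.

If $\rho>1$, then $J$ is bounded. If $\rho=1$ and $Q=[-R,R]$, then $m(\varepsilon Q)/m(Q)=\log(\varepsilon R)/\log R\to1$. So \eqref{C} holds in both cases.

If $\rho<1$, then up to a constant factor $\phi'(x)=\max\{1,x\}^\alpha$, with $\alpha=(1-\rho)/\rho>0$. Let $\varepsilon\leq1/3$ and $\varepsilon Q=[b-l,b]$. We may assume $b>1$, since otherwise $m(\varepsilon Q)=0$. Then $[b,b+l]\subseteq Q$, and
\[
\frac{m([b,b+l])}{m(\varepsilon Q)}\geq\frac{(1+s)^\alpha-1}{1-(1-s)_+^\alpha},\qquad s:=l/b.
\]
The right side is continuous and positive on $(0,\infty)$. It tends to $1$ as $s\to0$ and to $\infty$ as $s\to\infty$, so it is bounded below by some $c_\alpha>0$. Hence $m(\varepsilon Q)\leq m(Q)/(1+c_\alpha)$ for every $Q$, and \eqref{C} fails for small $\varepsilon$.

\end{document}
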